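\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar a}
\newcommand{\Gh}{\hat\Gamma}
\newcommand{\cD}{{\cal D}}
\newcommand{\CO}{{\cal O}}
\begin{document}

\title{Resummation of parton mixing in factorized cross sections\\ beyond leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quark-gluon mixing enters the Drell-Yan and Higgs cross sections at order $1/N$ in the moment variable, where only its leading logarithms have been resummed. We derive a resummation formula for this channel that holds to all logarithmic orders. We evaluate four towers of logarithms for Drell-Yan and three for Higgs production, and obtain the fourth tower of the splitting function $P_{qg}$. The results reproduce three-loop coefficients that are not used as input, and predict terms at N$^4$LO. Soft radiation in this channel generates only even powers of $N/Q$.
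\end{abstract}

\section{Threshold corrections with parton mixing}

Moments of the inclusive cross section for a colorless state of mass $Q$ factorize into parton distributions and hard-scattering functions,
\begin{equation}
\sigma_{AB}(N)=\sum_{k,l}\tilde\phi_{k/A}(N,\mu)\,\tilde\phi_{l/B}(N,\mu)\,\omega_{kl}(N,Q,\mu).
\end{equation}
We use the $\overline{\rm MS}$ scheme with $\mu=Q$, and write $a=\alpha_s(Q^2)/4\pi$, $\bar N=Ne^{\gamma_E}$ and $L=\ln\bar N$. Let $i$ be the parton of the Born process and $j$ the other species. Thus $(i,j)=(q,g)$ for Drell-Yan (DY), and $(g,q)$ for Higgs production in the heavy-top limit (H). The logarithms of $\omega_{ii}$ at order $N^0$ exponentiate \cite{DY}. The mixing channel starts at order $1/N$,
\begin{equation}
N\omega_{ji}=\sum_{n\ge1}a^n\sum_{k=0}^{2n-1}c_{nk}\,L^{2n-1-k}.
\label{towers}
\end{equation}
We call the terms with fixed $k$ and all $n$ the N$^k$LL tower.

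Sterman and Vogelsang \cite{SV} proposed to resum mixing with a path-ordered exponential of a matrix anomalous dimension, which they did not determine. The off-diagonal splitting functions have since been resummed at LL \cite{Vogt} and NNLL \cite{ASV}. Lo Presti, Almasy and Vogt \cite{LAV} found the LL tower of (\ref{towers}), and showed that their constraints do not fix the next one. The LL results were rederived from $d$-dimensional consistency relations and from diagrams \cite{Beneke,BVW}. A bare factorization formula for the DY channel is known, with its soft and collinear functions at two loops \cite{BJV,LNSW} and the renormalization of the soft function \cite{soft}. Its convolutions diverge in four dimensions, however, and as far as we know no tower with $k\ge1$ has been resummed. The recent endpoint factorization of deep-inelastic scattering \cite{BSS} is also evaluated at LL.

Our starting point is that the hard function cancels in the ratio of the two channels. Only two scales remain, and the derivative of the ratio with respect to $\ln Q^2$ obeys a multiplicative factorization. This leads to our main result, Eqs.\ (\ref{main}) and (\ref{solution}), valid for every $k$. The use of pole cancellation between momentum regions comes from \cite{Vogt,ASV,Beneke}. The idea that physical evolution kernels are simpler than coefficient functions comes from \cite{MV,SMVV}.

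\section{Refactorization and the mixing kernel}

We work in $d=4-2\eps$ dimensions. Let $a(t)$ be the coupling at scale $Q^2e^t$, and let $D=d/d\ln Q^2$ at fixed bare coupling $a_0$. Then $Da=-\eps a-\beta(a)$, with $\beta=\beta_0a^2+\beta_1a^3+\dots$. Integrals from $t=-\infty$ are defined order by order for $\eps<0$. We call a quantity \emph{regular} if it is a power series in $a$ and $\eps$ with coefficients polynomial in $L$.

Besides mass factorization, we rely on the threshold factorization of the bare partonic cross sections,
\begin{equation}
W_{ii}=H\,S_0(\Omega),\qquad
W_{ji}=H\int d\nu\,d\nu'\,G^*(Q\nu')\,G(Q\nu)\,S(\Omega,\nu,\nu'),
\label{bare}
\end{equation}
where $\Omega=Q(1-z)$. The collinear function $G=1+\CO(a_0)$ turns $j$ into $i$ by emitting a soft quark of light-cone momentum $\nu$. The hard function $H$ is the same in both channels. For DY the second formula is derived in \cite{BJV}. The power counting there applies equally to the gluonic operator, and we adopt (\ref{bare}) for H as well. Section 5 tests this at three loops.

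With $T=T_F$ (DY) or $C_F$ (H), we define, at order $1/N$,
\begin{equation}
\frac{W_{ji}}{W_{ii}}=\frac{2T}{N}R,\qquad
\frac{\omega_{ji}}{\omega_{ii}}=\frac{2T}{N}\rho,\qquad
P_{ij}=\frac{2T}{N}p .
\label{defs}
\end{equation}
Here $P_{qg}$ refers to one quark species. After the Mellin transform the soft functions depend on $Q$ only through $Q/N$, and we may measure $\nu$ and $\nu'$ in this unit. By (\ref{bare}), $R$ is then a power series in
\begin{equation}
x_s=a_0\,(Q^2/\bar N^2)^{-\eps},\qquad x_c=a_0\,(Q^2/\bar N)^{-\eps},
\end{equation}
whose coefficients are $N$-independent Laurent series in $\eps$. We call such a series \emph{two-scale}. Since a soft quark is always emitted, $R$ is divisible by $x_s$.

The diagonal splitting functions are linear in $L$ at large $N$ \cite{Kor}. We write
\begin{align}
\Delta&\equiv P_{jj}-P_{ii}=-A(a)L+B_\delta(a),\nonumber\\
A&=ga(1+\kappa a+\dots),\qquad B_\delta=ba+b_2a^2+\dots,
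\end{align}
with $g=4(C_j-C_i)$ and $\kappa=(\frac{67}{9}-2\zeta_2)C_A-\frac{10}{9}n_f$. For DY $b=\beta_0-3C_F$, and for H it has the opposite sign.

Every change of species costs a power of $1/N$. Mass factorization therefore reduces to $W_{ii}=\omega_{ii}Z_{ii}^2$ and $W_{ji}=\omega_{ji}Z_{jj}Z_{ii}+\omega_{ii}Z_{ij}Z_{ii}$, where the $\omega$'s are regular and $DZ=PZ$. Put $U=Z_{jj}/Z_{ii}=\exp\int_{-\infty}^0dt\,\Delta$. Then $D(Z_{ij}/Z_{ii})=P_{ij}U$, so that
\begin{equation}
DR=U\,K,\qquad K\equiv(D+\Delta)\rho+p .
\label{mix}
\end{equation}
The \emph{mixing kernel} $K$ is regular. We now show that
\begin{equation}
K=\ab\;e^{E}\,\Psi(\eps,\chi,\ab),
\label{main}
\end{equation}
where
\begin{equation}
\ab=a(-2L),\qquad \chi=\int_{-2L}^{-L}dt\,a(t),\qquad
E=\int_{-2L}^0dt\,\Big[\min(t+2L,L)\,A(a(t))-B_\delta(a(t))\Big],
\label{E}
\end{equation}
and where \emph{$\Psi$ is a power series in its three arguments, with no poles in $\eps$ and no other dependence on $N$.}

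To see this, let $F(t)=\int_{-\infty}^tdt'\,(t-t')A(a(t'))$, and define
\begin{equation}
\ln Y=F(-2L)-F(-L)+\int_{-\infty}^{-2L}dt\,B_\delta(a(t)).
\end{equation}
Each term depends on $x_s$ alone or on $x_c$ alone, so $Y$ is two-scale. The integrands of $\ln Y$ and $\ln U$ agree for $t<-2L$, and their difference gives $Y=Ue^E$. It follows that $DR/Y=e^{-E}K$ is both two-scale and regular.

The change of variables
\begin{equation}
\ab=x_s+\frac{\beta_0}{\eps}x_s^2+\dots,\qquad
\chi=\frac{x_s-x_c}{\eps}+\frac{\beta_0}{2\eps^2}(x_s^2-x_c^2)+\dots
\label{change}
\end{equation}
is invertible. Hence $e^{-E}K=\ab\sum_{m,k}\Psi_{mk}(\eps)\chi^m\ab^k$, with $N$-independent Laurent coefficients.

Suppose that some $\Psi_{mk}$ has a pole, and let $n$ be the smallest value of $m+k$ for which this happens. Terms of lower degree are regular, because $\chi$ and $\ab$ are. At order $a^{n+1}$ the remaining terms give
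\begin{equation}
e^{2(n+1)\eps L}\sum_{m=0}^n\Psi_{m,n-m}(\eps)\left(\frac{1-e^{-\eps L}}{\eps}\right)^{m}.
\end{equation}
The bracket is $L+\CO(\eps)$, so the highest pole multiplies a nonzero polynomial in $L$. This contradicts regularity, and proves (\ref{main}).

The kernel determines both $p$ and $\rho$. Let $\theta=a\,\partial/\partial a$, and define a linear operator by
\begin{equation}
M\,a^n=\left(\frac{\Delta(a)}{n}-\frac{\beta(a)}{a}\right)a^n ,
\end{equation}
so that $D+\Delta=(M-\eps)\theta$. Expand $K=\sum_s\eps^sK^{(s)}$, and $\rho$ likewise. Since $p$ is independent of $\eps$, Eq.\ (\ref{mix}) gives $p=K^{(0)}-M\theta\rho^{(0)}$ and $\theta\rho^{(s-1)}=M\theta\rho^{(s)}-K^{(s)}$ for $s\ge1$. Each factor of $M$ raises the order in $a$, so the iteration terminates at every order:
\begin{equation}
p=\sum_{s\ge0}M^sK^{(s)},\qquad
\rho\big|_{\eps=0}=-\theta^{-1}\sum_{s\ge1}M^{s-1}K^{(s)} .
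\label{solution}
\end{equation}

Each tower needs only finitely many constants. Assign weight $2n+s-m$ to $a^n\eps^sL^m$. Then $\chi$ and $M$ have weight at least one, $\ab$ at least two, and $E$ and $\omega_{ii}$ at least zero. A term $\eps^s\chi^m\ab^r$ of $\Psi$ therefore contributes to (\ref{towers}) only for $k\ge s+m+2r$.

The kernel also has a direct meaning. Up to $\CO(1/N^2)$, the hadronic cross section is $\omega_{ii}$ times a product of two distributions $\hat\phi_i=\tilde\phi_i+(2T/N)\rho\,\tilde\phi_j$, and these obey
\begin{equation}
D\hat\phi_i=P_{ii}\,\hat\phi_i+\frac{2T}{N}K^{(0)}\,\tilde\phi_j .
\end{equation}
Thus $K^{(0)}$ plays the role of the mixing anomalous dimension sought in \cite{SV}. The $1/N$ terms of $\omega_{ii}$ itself are a separate problem, which we do not treat.

\section{The kernel from soft and collinear functions}

Let $\Gh(1+x)=e^{\gamma_Ex}\Gamma(1+x)$ and $\Gamma_n=\Gh(1-n\eps)$, and write $G=1+xG_1+x^2G_2+\dots$ with $x=a_0(Q\nu)^{-\eps}$. The spin sum gives a factor $\tau=1-\delta_H\eps$, where $\delta_H=0$ for DY and $1$ for H.

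The lowest-order soft function is proportional to $\delta(\nu-\nu')\,\nu^{-1-\eps}(\Omega-\nu)^{-\eps}/\Gamma(1-\eps)$. With $m$ collinear loops its moment gives $\Gamma(-(m+1)\eps)$, and $D$ removes the endpoint pole. Including the next order in the soft function,
\begin{equation}
DR=\tau x_s\Big\{\Gh(1-\eps+D)\,G^2(x_c)+x_s\big[\Gamma_2\Sigma(0)+2x_cG_1\Gamma_3\Sigma(\eps)+\CO(x_c^2)\big]+\CO(x_s^2)\Big\}.
\label{DR}
\end{equation}
Here $\Sigma(\alpha)$ comes from the two-loop part of $S/S_0$, weighted with $(\nu^{-\alpha}+\nu'^{-\alpha})/2$.

Its color structure is simplest in the gauge that removes the Wilson lines along $j$. Radiation from the opposite line cancels against $S_0$. Radiation from the soft quark carries $C_F$, and the interference carries $C_\times=C_F+C_i-C_j$. For both processes,
\begin{equation}
\eps^2\Sigma(\alpha)=C_F\frac{(4-\eps)(1-\eps)}{1-2\eps}\frac{\Gamma_1^2}{\Gamma_2}
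-C_\times\big[\eps I(0)+\eps I(\alpha)+V(0)+V(\alpha)\big].
\end{equation}
The $C_F$ term and
\begin{equation}
I(\alpha)=\int_0^1dx\,\frac{1+x}{x^{1+\eps+\alpha}(1-x)^{1+\eps}}
\Big[{}_2F_1\Big(1,-\eps;1-\eps;\frac{x}{x-1}\Big)-1\Big]
\end{equation}
are read from the double-real soft function of \cite{BJV}, reproduced as Eq.\ (41) of \cite{Vern}.

The term $V$ is virtual. In Feynman gauge the only virtual graph with a scale joins the soft quark to the opposite line. Its two line integrals give $\Gamma(1+\eps)\Gamma(1+\alpha+\eps)/\Gamma(1+\alpha)$, and its Feynman parameter integral is $\int_0^1dx\,x^{-\alpha-\eps}(1-x)^{-1-\eps}$. With the phase space included,
\begin{equation}
V(\alpha)=\cos(\pi\eps)\,\Gh(1+\eps)\,\Gamma_1\Gamma_2\,
\frac{\Gh(1+\alpha+\eps)\,\Gh(1-\alpha-\eps)}{\Gh(1+\alpha)\,\Gh(1-\alpha-2\eps)} .
\end{equation}
To expand $I$, we write its hypergeometric function as $(1-x)^{-\eps}{}_2F_1(-\eps,-\eps;1-\eps;x)$. Up to $\CO(\eps^4)$ we find $\eps I(0)=1+3\zeta_3\eps^3$, $\eps I(\eps)=1+6\zeta_3\eps^3$, $V(0)=1-\zeta_2\eps^2$ and $V(\eps)=V(0)-6\zeta_3\eps^3$. Up to $\CO(\eps^2)$, therefore,
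\begin{align}
\Sigma(0)&=\frac{g}{\eps^2}+\frac{3C_F}{\eps}+(7-4\zeta_2)C_F+2\zeta_2C_\times
+\eps\big[(14-3\zeta_2-8\zeta_3)C_F-6\zeta_3C_\times\big],\nonumber\\
\Sigma(\eps)&=\Sigma(0)+3\zeta_3C_\times\eps .
\end{align}

The DY collinear function is given in Eqs.\ (2.3) and (2.6) of \cite{LNSW}. In our notation,
\begin{align}
G_1&=-\frac g4\,e^{\eps\gamma_E}\frac{\Gamma(1+\eps)\Gamma^2(-\eps)}{\Gamma(2-2\eps)}(2-4\eps-\eps^2),\nonumber\\
2G_2-G_1^2&=-\frac{g\beta_0}{4\eps^3}-\frac{g\kappa}{4\eps^2}+\frac{\Theta}{\eps}+\CO(1),\nonumber\\
\Theta&=-(6\zeta_2+12\zeta_3)C_F^2+\big(\tfrac{206}{27}-\tfrac23\zeta_2+16\zeta_3\big)C_FC_A
-\big(\tfrac{197}{27}-\tfrac{22}{3}\zeta_2+4\zeta_3\big)C_A^2\nonumber\\
&\quad-\big(\tfrac{20}{27}-\tfrac23\zeta_2\big)C_Fn_f+\big(\tfrac{11}{27}-\tfrac43\zeta_2\big)C_An_f .
\end{align}
For H we take the soft-quark limit of the one-loop $Hq\bar qg$ amplitude \cite{Schmidt}. The part that scales as $(-s_{q\bar q})^{-\eps}$ gives
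\begin{equation}
G_1=-\frac{g}{2\eps^2}-\frac b\eps+\frac{g\zeta_2}{4}+\frac{76}{9}C_A-8C_F-\frac{10}{9}n_f+\CO(\eps).
\end{equation}

We now parametrize
\begin{equation}
\Psi=\tau\,\Gamma_1\exp\big[u\chi+w\chi^2+\hat w\chi^3+\ab\,(v+\hat v\chi)+\dots\big],
\end{equation}
with $u=u_0+u_1\eps+\dots$, and similarly for $v$ and $w$. The omitted terms have weight at least four. Take the logarithm of $DR=Y\ab\Psi$, and use (\ref{change}) and (\ref{DR}). With $\gamma_n=\Gamma_n/\Gamma_1$, the coefficients of $x_c$, $x_s$, $x_sx_c$ and $x_c^2$ give
\begin{align}
2G_1\gamma_2&=-g/\eps^2-u/\eps,\nonumber\\
\gamma_2\Sigma(0)&=g/\eps^2+(\beta_0-b+u)/\eps+v,\nonumber\\
2G_1\big[\gamma_3\Sigma(\eps)-\gamma_2^2\Sigma(0)\big]&=-2w/\eps^2-\hat v/\eps,\nonumber\\
(2G_2+G_1^2)\gamma_3-2G_1^2\gamma_2^2&=-g(\beta_0+\kappa\eps)/(4\eps^3)+(w-\beta_0u/2)/\eps^2 .
\end{align}
The solutions are free of poles, as (\ref{main}) requires. For both processes,
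\begin{equation}
w_0=\tfrac12\zeta_2g^2,\qquad v_0=g\zeta_2+(7-2\zeta_2)C_F-u_1 .
\end{equation}
For H, the remaining constants through weight two are
\begin{equation}
u_0=2b,\qquad u_1=g\zeta_2-\tfrac{152}{9}C_A+16C_F+\tfrac{20}{9}n_f .
\end{equation}
For DY we reach weight three:
\begin{align}
&u_0=0,\qquad u_1=g(\zeta_2-\tfrac12),\qquad u_2=-g,\nonumber\\
&v_1=g+(14+\tfrac32\zeta_2)C_F+\zeta_3(\tfrac{23}{6}g-14C_F),\nonumber\\
&w_1=\Theta-\tfrac14g\beta_0(1+2\zeta_2)+2\zeta_3g^2,\nonumber\\
&\hat v=-2w_1+g\big[3\zeta_2C_F+\zeta_3(4g+3C_\times)\big].
\end{align}

The last DY constant, $\hat w$, follows from the evolution of $G$. Set $x_s=0$, so that $\chi=\int_{-\infty}^{-L}dt\,a(t)$, and let $\eps\to0$ at fixed $\chi$. The bare function is the $\mu\to0$ limit of the renormalized one. Its anomalous dimension consists of a cusp term, proportional to $A$ at all orders, and a nonlocal kernel \cite{LNSW}. In our limit both $a(-L)$ and $\int dt\,a^2$ are $\CO(\eps)$. Only the cusp term, the one-loop kernel and the tree-level boundary value survive. The solution (4.7) of \cite{LNSW}, written in terms of integrals over the coupling, then gives
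\begin{equation}
G^2=e^{-F(-L)}\left[\frac{\Gh(1-g\chi/2)}{\Gh(1+g\chi/2)}\right]^{4C_\times/g}\big(1+\CO(\eps)\big).
\end{equation}
Since $DF(-L)=g\chi+\CO(\eps)$ and $D\chi=\CO(\eps)$, we may replace $D$ by $-g\chi$ inside the braces of (\ref{DR}). Hence, to all orders in $\chi$,
\begin{equation}
\Psi(0,\chi,0)=\Gh(1-g\chi)\left[\frac{\Gh(1-g\chi/2)}{\Gh(1+g\chi/2)}\right]^{4C_\times/g},
\qquad \hat w=\tfrac13\zeta_3g^2(g+C_\times).
\end{equation}

\section{Resummation beyond leading logarithms}

With these constants, Eq.\ (\ref{solution}) fixes four towers for DY and three for H. The sum for $p$ can be done in closed form.

Since $p$ is a fixed function of the coupling, we may factorize at $\mu=Q/\bar N$. Equation (\ref{mix}) then holds with $a\to\ab$, with $U$ taken at that scale, and with a different regular $\rho$. Introduce $\xi'=\int_{-\infty}^{-2L}dt\,a(t)$, so that $D=\ab\,\partial/\partial\xi'$. The factor $U$ is $e^{-gL\xi'}$ times a power series. We integrate term by term, with the formal rule $\int_0^\infty d\xi'\,\xi'^ne^{-gL\xi'}=n!/(gL)^{n+1}$. The $\rho$ term is a total derivative, and $\rho$ vanishes at $\xi'=0$. This leaves
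\begin{equation}
\int_0^\infty d\xi'\;U\,\frac{p(\ab)}{\ab}=\int_0^\infty d\xi'\;Y\,\Psi .
\label{sumrule}
\end{equation}

First keep only the one-loop terms of $\beta$ and $\Delta$. With $\xi=(e^{\beta_0\xi'}-1)/\beta_0$ and $y=-\eps L$,
\begin{align}
\ab&=\frac{-\eps\xi}{1+\beta_0\xi},\qquad
\chi=\frac1{\beta_0}\ln\frac{1+\beta_0\xi e^y}{1+\beta_0\xi},\qquad
U=(1+\beta_0\xi)^{(b-gL)/\beta_0},\nonumber\\
Y&=(1+\beta_0\xi)^{b/\beta_0}\exp\Big[-\frac g{\beta_0}\int_0^Ldt\,\ln(1+\beta_0\xi e^{-\eps t})\Big].
\end{align}
Write $p=\sum_np_n\ab^n$. On the left of (\ref{sumrule}), $p_{n+1}$ multiplies the Beta integral $(-\eps)^nn!/\prod_{k=0}^n(gL-b+k\beta_0)$. Each $p_n$ can thus be read from one power of $y$.

The two-loop terms have weight at least two, so they enter linearly at our accuracy. Let $J(\xi)=\int dt\,a^2=-\eps(\xi^2/2-2\beta_0\xi^3/3+\dots)$. The changes are
\begin{align}
\delta\ln U&=(b_2-g\kappa L)J(\xi),\qquad \delta\ln\ab=\tfrac13\beta_1\eps\xi^2,\nonumber\\
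\delta\ln Y&=b_2J(\xi)-g\int_0^Ldt\,\Big[\kappa J(\xi e^{-\eps t})+\tfrac16\beta_1\eps\xi^3(e^{-3\eps t}-e^{-\eps t})\Big].
\end{align}
We move the terms from the first line to the right of (\ref{sumrule}), where they act on the lower towers of $p$. Define
\begin{equation}
h=\frac1{gL},\qquad B=\frac{y}{e^y-1},\qquad c=B+\frac y2,\qquad
\cD f=\tfrac12(y^2f)'',\qquad\lambda=2u_0-b+\beta_0 .
\end{equation}
The substitution $\xi=hBs$ turns the leading part of $Y$ into $e^{-s}$. We expand the rest in $h$ at fixed $y$, and use $\int_0^\infty ds\,s^me^{-s}=m!$. The result is
\begin{equation}
p_{n+1}=\frac{(gL^2)^n}{n!}\prod_{k=0}^n\big[1+h(k\beta_0-b)\big]\;
[y^n]\Big\{(1+\delta_Hghy)\big(B+hf_1+h^2f_2+h^3f_3+\dots\big)\Big\},
\label{pn}
\end{equation}
where $[y^n]$ extracts a Taylor coefficient, and the power of $h$ labels the tower. For both processes,
\begin{align}
f_1&=B\big(bc+\tfrac12\lambda y\big),\nonumber\\
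f_2&=B\big(b^2c^2+e_1cy+e_2y^2\big)+g\kappa y\,(\cD B-Bc),\nonumber\\
e_1&=\lambda(b-\tfrac12\beta_0)+gv_0,\nonumber\\
e_2&=\tfrac14\lambda^2-\tfrac14b\beta_0+\tfrac1{12}\beta_0^2-g(\tfrac12v_0+u_1)+\tfrac32\zeta_2g^2 .
\end{align}
For DY, where $\lambda=3C_F$, the fourth tower follows from
\begin{align}
f_3={}&B\Big[\beta_0^3c\,(c^2-\tfrac16y^2)-\beta_0^2\lambda B(3c^2+cy-\tfrac16y^2)+3\beta_0\lambda^2B^2(B+y)-\lambda^3B^3\Big]\nonumber\\
&+\tfrac12g^2y^2B\big[\beta_0(1-\zeta_2)c-\lambda(2+3\zeta_2)B\big]
+gv_0yB^2\big[3\beta_0c-2(\lambda+\beta_0)B\big]\nonumber\\
&+\big(6\hat w-2gw_1+g^2u_2-\tfrac13\zeta_3g^3\big)y^3B+\big(2g\hat v-g^2v_1\big)y^2B^2\nonumber\\
&+gb_2y\,(B^3-\cD B)+g\beta_1y\big[yB(c-\tfrac16y)+\tfrac23\cD(yB')\big]\nonumber\\
&+g\kappa y\,\cD\big[\beta_0Bc-\lambda B^2+(\beta_0-2\lambda)B-\tfrac43\beta_0yB'\big]\nonumber\\
&-g\kappa yB\big[2\beta_0(c^2-\tfrac16y^2)-3\lambda cB\big].
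\end{align}

Returning to $\mu=Q$, Eq.\ (\ref{mix}) at $\eps=0$ is a first-order equation for $\rho$. Its power series solution gives the resummed mixing channel,
\begin{equation}
\omega_{ji}=\frac{2T}{N}\,\omega_{ii}\int_0^a\frac{da'}{\beta(a')}\,
\exp\Big[\int_{a'}^ada''\,\frac{\Delta(a'')}{\beta(a'')}\Big]\,\big[p(a')-K^{(0)}(a')\big].
\label{resummed}
\end{equation}
The integral is taken term by term. Through N$^3$LL it is equivalent to the following recursion for the coefficients of $a^n$:
\begin{equation}
(gL-b+n\beta_0)\rho_n+\big[g\kappa L-b_2+(n-1)\beta_1\big]\rho_{n-1}=p_{n+1}-K^{(0)}_{n+1}.
\label{rec}
\end{equation}
To the same accuracy, the diagonal factor is \cite{DY,MV05}
\begin{equation}
\ln\omega_{ii}=4C_i\int_{-2L}^0dt\,(t+2L)\,a(t)\big[1+\kappa a(t)\big]+a\,d_i
+a^2L\,C_i\big[(\tfrac{1616}{27}-56\zeta_3)C_A-\tfrac{224}{27}n_f\big],
\label{diag}
\end{equation}
with $d_q=16C_F(\zeta_2-1)$ and $d_g=16\zeta_2C_A$. The Wilson coefficient of the Higgs operator is factored out.

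At LL, Eq.\ (\ref{pn}) gives $p=a\sum_nB_n(gaL^2)^n/n!^2$, with $B_n$ the Bernoulli numbers. Also $K^{(0)}=a\,e^{3gaL^2/2}$ and $\rho=(p-K^{(0)})/(gaL)$. These are the results of \cite{Vogt} and \cite{LAV}.

\section{Comparison with fixed orders}

No off-diagonal splitting function beyond one loop, and no three-loop result, was used in Section 3. They therefore provide tests. We write $l=\ln(1-z)$, and use the fact that the moment of $l^m$ is $(-1)^mN^{-1}[L^m+\binom m2\zeta_2L^{m-2}+2\binom m3\zeta_3L^{m-3}+\dots]$.

At two loops, Eq.\ (\ref{pn}) gives $p_2=-\frac12gL^2+(u_0+\delta_Hg)L+v_0+\delta_H(\beta_0-b)$. This is the large-$N$ limit of both known splitting functions \cite{FP}. At three loops, for $P_{qg}$ in $z$ space, it gives
\begin{align}
p_3={}&\tfrac1{24}g^2l^4-\tfrac1{12}gb\,l^3+\big[\tfrac14g^2-\tfrac12g(\kappa+v_0)\big]l^2\nonumber\\
&+\Big[\big(-\tfrac{475}{27}+\tfrac{22}{3}\zeta_2+40\zeta_3\big)C_A^2
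+\big(\tfrac{952}{27}-6\zeta_2-104\zeta_3\big)C_AC_F\nonumber\\
&\qquad-(17-64\zeta_3)C_F^2+\big(\tfrac{76}{27}-\tfrac43\zeta_2\big)C_An_f-\tfrac{94}{27}C_Fn_f\Big]l+\CO(1).
\end{align}
After multiplication by $2n_f$, all four coefficients agree with \cite{VMV}. The last one tests the N$^3$LL constants. The four-loop $l^5$ and $l^4$ terms agree with \cite{SMVV}.

For the Higgs cross section, the recursion (\ref{rec}) yields $\rho_1=1-2L$ and
\begin{align}
\rho_2={}&-\tfrac{13}{12}gL^3-\big(\tfrac32b+2\beta_0+\tfrac14g\big)L^2+\big(\tfrac14\zeta_2g-2v_0-\tfrac12u_1+b\big)L+\dots,\nonumber\\
144\rho_3={}&-81g^2L^5+g(2g-79b-332\beta_0)L^4\nonumber\\
&-\big[104b^2+320b\beta_0+384\beta_0^2+126\zeta_2g^2\nonumber\\
&\qquad+g(152v_0-12u_1+160\kappa+20b)\big]L^3+\dots .
\end{align}
Multiplying by $\omega_{gg}$ from (\ref{diag}) and inverting the moments, we find at order $a^3$
\begin{align}
\frac{\omega_{qg}^{(3)}}{2C_F}={}&\tfrac13\big(115C_A^2+50C_AC_F+27C_F^2\big)\,l^5\nonumber\\
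&+\tfrac1{36}\big[1448C_A^2-1363C_AC_F-229C_F^2-\beta_0(275C_A+253C_F)\big]\,l^4\nonumber\\
&+\Big[\tfrac{1354}{27}C_A^2-\tfrac{949}{27}C_AC_F-\tfrac{211}{6}C_F^2+\tfrac1{27}\beta_0(1277C_A+658C_F)+\tfrac76\beta_0^2\nonumber\\
&\qquad-\tfrac19\zeta_2\big(1936C_A^2+1324C_AC_F+772C_F^2\big)\Big]\,l^3+\dots .
\end{align}
This agrees, for all $N_c$ and $n_f$, with the direct N$^3$LO calculation, Eq.\ (2.13) of \cite{N3LO}, where $\eta^{(3)}_{qg}=\omega_{qg}^{(3)}/64$. For $N_c=3$ and $n_f=5$, both give $\frac{1283}{72}l^5-\frac{5215}{2592}l^4-114.569\,l^3$.

At the next order, again for $N_c=3$ and $n_f=5$, we predict
\begin{align}
\text{DY:}&& N\omega^{(4)}_{g\bar q}/(2T_F)&=-1144.6\,L^7-3226.6\,L^6-11464\,L^5-10797\,L^4+\CO(L^3),\nonumber\\
\text{H:}&& N\omega^{(4)}_{qg}/(2C_F)&=-3065.5\,L^7-3037.8\,L^6-49382\,L^5+\CO(L^4).
\end{align}
Only the $L^7$ terms follow from \cite{LAV}. The fourth tower also gives the $l^3$ coefficient of the four-loop singlet $P_{qg}$. For $N_c=3$ it is
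\begin{equation}
\big(-\tfrac{74120}{243}+\tfrac{10360}{81}\zeta_2-\tfrac{3800}{81}\zeta_3\big)n_f
+\big(\tfrac{27560}{729}-\tfrac{1360}{243}\zeta_2\big)n_f^2-\tfrac{800}{729}n_f^3 .
\end{equation}
This can be tested against the exact four-loop result that has just appeared \cite{fourloop}. We have not made that comparison.

\section{Power corrections in the mixing channel}

The absence of an $N/Q$ correction was shown in \cite{BB,SV} for the diagonal channel. A relative correction of this form in the mixing channel would be of order $1/Q$. The rapidity argument of \cite{LSV} for eikonal cross sections carries over to this case.

Let $k$ be the total soft momentum in (\ref{bare}), with $k^\pm=m_Te^{\pm\eta}$ and $m_T^2=k^2+k_T^2$. The moment variable enters only through $\exp[-N(k^++k^-)/Q]$. A term with $m$ collinear loops is homogeneous of degree $-1-m\eps$ in the momentum of parton $j$. By boost invariance, it has the form $(Qk^-)^{-1-m\eps}\varrho_m(k^2,k_T^2)$ after the $\nu$ and $\nu'$ integrations. The integral over $\eta$ gives
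\begin{equation}
\frac{NW_{ji}}{H}=\sum_m\int dk^2\,dk_T^2\;\frac{\varrho_m(k^2,k_T^2)}{m_T^2\,(Qm_T)^{m\eps}}\;
r\,{\rm K}_{1+m\eps}(r),\qquad r=\frac{2Nm_T}{Q},
\end{equation}
with ${\rm K}$ a modified Bessel function. The product $r\,{\rm K}_{1+m\eps}(r)$ is $r^{-m\eps}$ times a series in $r^2$, plus $r^{2+m\eps}$ times another. The factors $r^{\pm m\eps}$ produce only logarithms.

At every order in the coupling, then, the region of small $m_T$ generates only even powers of $N/Q$, and corrections to the mixing channel begin at $(1/N)(N/Q)^2$. As in \cite{SV}, this is a statement about the infrared sensitivity of perturbation theory. It does not bound nonperturbative changes of $\varrho_m$ at large $m_T$.

\end{document}
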